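\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\bO}{\partial\mathscr{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Three Dimensional Navier-Stokes Equations with Wall Friction and Stochastic Lie Transport: Uniform Regularity and Inviscid Limit for $C^{1,\gamma}$ Data}
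\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier-Stokes Equation under Stochastic Advection by Lie Transport, with Navier boundary conditions, in a smooth bounded domain of dimension two or three. For initial velocities of class $C^{1,\gamma}$, with any $\gamma>0$, we prove that strong solutions exist and are Lipschitz uniformly in small viscosity $\nu$ on every compact time interval where the stochastic Euler solution exists. They converge to it almost surely and uniformly at the optimal rate $\sqrt\nu$, with an explicit boundary layer. We impose no condition on the curvature of the wall, the sign of the friction or the size of the noise, and the datum need not satisfy the friction law. At this regularity the result appears to be new even without noise.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

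Stochastic Advection by Lie Transport (SALT), introduced by Holm \cite{Holm}, models the unresolved scales of a fluid by adding noise to the velocity which carries its particles. For a viscous incompressible fluid it gives
\begin{equation}\label{NS}
u_t-u_0+\int_0^t u_s\cdot\nabla u_s\,ds-\nu\int_0^t\Delta u_s\,ds+\sum_{i=1}^\infty\int_0^tB_iu_s\circ dW^i_s+\nabla\rho_t=0,\qquad \dv u=0,
\end{equation}
where $B_iu=\xi_i\cdot\nabla u+\sum_ju^j\nabla\xi_i^j$. We pose (\ref{NS}) in a smooth bounded domain $\OO\subset\R^d$, $d\in\{2,3\}$, with the Navier boundary conditions
\begin{equation}\label{BC}
u\cdot\nn=0,\qquad \NN u:=\big[2(Du)\nn+\alpha u\big]_{\mathrm{tan}}=0 .
\end{equation}
Here $Du$ is the rate of strain and $\alpha$ is a friction coefficient. Setting $\nu=0$ and keeping only $u\cdot\nn=0$ gives the SALT Euler Equation. Our question is whether a slightly viscous flow stays regular, and close to the ideal flow, for as long as the ideal flow is regular.

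Without walls or noise the answer is yes, by the work of Swann \cite{Swann}, Kato \cite{Kato72} and Constantin \cite{Con86}. At a no-slip wall even convergence in $L^2$ is open \cite{Kato84}. Under (\ref{BC}), convergence in $L^2$ was proved in \cite{CMR,Kel} for $d=2$ and in \cite{IP} for $d=3$. Iftimie and Sueur \cite{IS} found a boundary layer of width and amplitude $\sqrt\nu$, which in general rules out uniform bounds in $W^{2,2}$. Masmoudi and Rousset \cite{MR} nevertheless obtained a uniform Lipschitz bound on a uniform time interval, for data with more than six conormal derivatives. Rates for regular data are given in \cite{WXZ,GK,XX}, and the number of conormal derivatives is reduced for the half-space in \cite{AK}. These uniform bounds use more regularity than the Euler Equation needs, since it is locally well-posed in $C^{1,\gamma}$. This is also the class of Elgindi's singular solutions \cite{Elg}.

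Much less is known for (\ref{NS}). Additive noise in two dimensions is treated in \cite{CT}. Goodair \cite{G} constructed strong solutions of (\ref{NS}), (\ref{BC}) for $d=2$ and $W^{1,2}$ data when $\alpha$ dominates the curvature $\kappa$. In the case $\alpha=2\kappa\ge0$, where the vorticity vanishes on the wall, he showed that a subsequence converges in $L^2$, on a new probability space, to a weak solution of the SALT Euler Equation. In three dimensions, \cite{GC} gives local solutions of the vorticity equation at fixed viscosity, and \cite{Zhao} shows that suitably chosen transport noise delays blow-up under slip conditions. Gess and Lasarzik \cite{GL} prove weak-strong uniqueness for the viscous and inviscid equations with walls, and observe that the available theory of local strong solutions is periodic. We know of no earlier Lipschitz bound for (\ref{NS}), (\ref{BC}) which is uniform in viscosity, in either dimension.

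For data in $C^{1,\gamma}$ and arbitrary $\alpha$, this paper establishes the following.
\begin{enumerate}
\item Almost surely, for each $T$ smaller than the Euler lifespan and all small $\nu$, the strong solution $u^\nu$ exists on $[0,T]$, is uniformly Lipschitz, and is within $C\sqrt{\nu t}$ of the Euler solution at every point: see Theorem \ref{main}. Uniform regularity is lost exactly at the Euler blow-up time: see Corollary \ref{cor}.
\item The difference of the two flows is given, to leading order in the supremum norm, by an explicit random boundary layer: see Theorem \ref{expansion}.
\end{enumerate}
Zero noise is allowed. Our class of data is not comparable with that of \cite{MR}, which permits discontinuous normal derivatives but needs many tangential ones.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes the setting and states the results.
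\item Section \ref{sec:path} makes the problem pathwise by composing with the flow of the noise, a standard device (see \cite{Kun,HLP}). We solve the Euler Equation by the Weber formula, following \cite{Con01,FL}, and claim no novelty for this step. We then estimate the Stokes equation in a moving frame by freezing coefficients, as in the theory of Sobolevskii and Tanabe \cite{Tan}.
\item Section \ref{sec:limit} proves the main results. The layer solves a version of the equation of \cite{IS}. The main idea is to let the frame follow the noise together with the Euler velocity \emph{mollified at the diffusive length} $\eps=\sqrt{\nu t}$. The remaining drift is then of size $\eps$, and all coefficients vary slowly at scale $\eps$. The error of the approximation gains almost $\eps^\gamma$, which pays for passing from $L^p$ to $L^\infty$ when $p$ is large. No conormal derivative of $u^\nu$ is ever estimated.
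\item Section \ref{sec:concl} discusses sharpness and what remains open. Section \ref{sec:app} states the elliptic results that we quote.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Elementary Notation}

Repeated spatial indices are summed. We write $\norm{\cdot}_p$ for the norm of $L^p(\OO)$, $p'$ for the conjugate exponent and $\inner{\cdot}{\cdot}$ for the $L^2$ pairing. The H\"older spaces on $\bar\OO$ are denoted $C^s$, so $C^{1+\gamma}=C^{1,\gamma}$. A subscript $\sigma$ on a space selects the divergence-free fields tangent to $\bO$. We put $V=W^{1,2}_\sigma$ and $\bar W^{2,p}_\alpha=\{f\in W^{2,p}_\sigma:\NN f=0\}$. The Leray Projector $\PP$ is bounded on $W^{k,p}$ for $1<p<\infty$, and on $C^s$ for non-integer $s>0$. We let $\mathcal S_\rho$ denote extension to $\R^d$ followed by convolution with an even mollifier at scale $\rho$, and set $y(x)=\mathrm{dist}(x,\bO)$.

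In both dimensions we treat the curl as a matrix, and define
\[
(\curl f)_{jk}=\partial_jf^k-\partial_kf^j,\qquad J(f,g)^k=f^j(\curl g)_{jk}.
\]
Then $J(f,f)$ and $f\cdot\nabla f$ differ by a gradient, and $\curl\PP f=\curl f$.

Let $\Theta$ be a volume preserving diffeomorphism of $\bar\OO$ with Jacobian matrix $F=\nabla\Theta$. Put
\[
\Theta_*\psi=(F\psi)\circ\Theta^{-1},\qquad \Theta^*f=F^T(f\circ\Theta).
\]
These operators are adjoint to each other. The first preserves $L^p_\sigma$ and the second maps gradients to gradients. By the chain rule,
\begin{equation}\label{natural}
\curl\Theta^*f=F^T(\curl f\circ\Theta)F,\qquad \inner{J(\Theta_*f,g)}{\Theta_*\psi}=\inner{J(f,\Theta^*g)}{\psi}.
\end{equation}
For a functional $f$ we define $\Theta^*f(\psi)=f(\Theta_*\psi)$.

\subsection{Functional Framework}

Fix $\alpha\in C^2(\bO;\R)$. Let $M=\alpha-2\nabla\nn$, acting on tangent vectors, and
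\[
\fa(f,\psi)=\int_\OO(\curl f)_{jk}\partial_j\psi^k+\int_{\bO}Mf\cdot\psi .
\]
For divergence-free fields tangent to the boundary, integration by parts gives
\begin{equation}\label{green}
\fa(f,\psi)=\int_\OO\nabla f:\nabla\psi+\int_{\bO}(\alpha-\nabla\nn)f\cdot\psi
=-\inner{\Delta f}{\psi}+\int_{\bO}\NN f\cdot\psi ,
\end{equation}
the last equality requiring $f\in W^{2,p}$. So $\fa$ is symmetric, and it is coercive on $V$ up to a multiple of the $L^2$ norm. The associated Stokes Operator is $A=-\PP\Delta$ with domain $\bar W^{2,p}_\alpha$. For less regular $f$ we write $Af$ for the functional $\fa(f,\cdot)$.

For $0<\eps\le N$ we use the norm $\norm f_{p,\eps}=\norm f_p+\eps\norm{\nabla f}_p$. The trace and Sobolev inequalities become
\begin{equation}\label{trace}
\norm f_{L^p(\bO)}\le C\eps^{-1/p}\norm f_p^{1/p'}\norm f_{p,\eps}^{1/p},\qquad
\norm f_\infty\le C\eps^{-d/p}\norm f_{p,\eps}\quad(p>d).
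\end{equation}
Let $E_t=e^{-t\eps^2A}$. By Lemma \ref{stokes} and interpolation, for $0<t\le1$ and $1<p<\infty$,
\begin{equation}\label{semi}
\norm{E_tg}_p+t^{1/2}\norm{E_tg}_{p,\eps}+\eps^2t\norm{E_tg}_{W^{2,p}}\le C\norm g_p .
\end{equation}
The constants in (\ref{trace}) and (\ref{semi}) may depend on $N$ and $p$, but not on $\eps$.

We say that a functional $f$ on $W^{1,p'}_\sigma$ has \emph{order} $\theta\in[0,1]$ and \emph{size} $\mathsf f$ in $L^p$ if
\[
|f(\chi)|\le\mathsf f\,\norm\chi_{p'}^{1-\theta}\norm\chi_{p',\eps}^\theta .
\]
Define $E_tf$ by $\inner{E_tf}{\psi}=f(E_t\psi)$. Applying (\ref{semi}) first in $L^{p'}$ and then in $L^p$ gives
\begin{equation}\label{dual}
\norm{E_tf}_p\le C\mathsf f\,t^{-\theta/2},\qquad \norm{E_tf}_{p,\eps}\le C\mathsf f\,t^{-(1+\theta)/2}.
\end{equation}

\subsection{Stochastic Advection by Lie Transport}

Let $(W^i)$ be independent Brownian Motions on a filtered probability space satisfying the usual conditions. We assume that $\xi_i\in C^\infty_\sigma$ and $\sum_i\norm{\xi_i}_{C^k}^2<\infty$ for every $k$. The $\xi_i$ need not vanish on $\bO$. The adjoint $B_i^*\psi=\psi\cdot\nabla\xi_i-\xi_i\cdot\nabla\psi$ is a Lie bracket, so it preserves $C^\infty_\sigma$.

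By \cite[Chapter 4]{Kun}, the equation $d\phi_t=\sum_i\xi_i(\phi_t)\circ dW^i_t$, $\phi_0=\mathrm{id}$, defines a flow of volume preserving diffeomorphisms of $\bar\OO$. Almost surely,
\begin{equation}\label{holder}
\phi,\ \phi^{-1}\in C^{1/3}([0,T];C^k)\qquad\text{for all }T\text{ and }k.
\end{equation}
For $\psi\in C^\infty_\sigma$, the It\^o Formula for vector fields \cite[Section 4.9]{Kun} gives, in every Sobolev space,
\begin{align}
d(\phi_{t*}\psi)&=\sum_iB_i^*\phi_{t*}\psi\,dW^i_t+\frac12\sum_i(B_i^*)^2\phi_{t*}\psi\,dt,\label{ito1}\\
d(\phi^{-1}_{t*}\psi)&=-\sum_i\phi^{-1}_{t*}B_i^*\psi\,dW^i_t+\frac12\sum_i\phi^{-1}_{t*}(B_i^*)^2\psi\,dt.\label{ito2}
\end{align}

\subsection{Notions of Solution and Main Results}

Throughout, $\gamma\in(0,1)$ is fixed, and $u_0$ is $\mathcal F_0$-measurable in $V$ and belongs to $C^{1+\gamma}_\sigma$ almost surely.

\begin{definition}
Let $\nu\ge0$ and let $\tau$ be a positive predictable stopping time. An adapted process $u$ with paths in $C([0,\tau);V)$ is a \emph{solution} on $[0,\tau)$ if, for every $\psi\in C^\infty_\sigma$, almost surely for all $t<\tau$,
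\begin{align}
\inner{u_t}{\psi}=\inner{u_0}{\psi}&-\int_0^t\big[\inner{J(u_s,u_s)}{\psi}+\nu\fa(u_s,\psi)\big]ds\nonumber\\
&+\frac12\sum_i\int_0^t\inner{u_s}{(B_i^*)^2\psi}ds-\sum_i\int_0^t\inner{u_s}{B_i^*\psi}dW^i_s.\label{weak}
\end{align}
If $\nu>0$, it is \emph{strong} when its paths lie in $L^2_{\mathrm{loc}}([0,\tau);\bar W^{2,2}_\alpha)$. If $\nu=0$, it is \emph{classical} when its paths lie in $L^\infty_{\mathrm{loc}}([0,\tau);C^{1+\gamma})$. A strong or classical solution is \emph{maximal} if every other one with the same datum is almost surely a restriction of it.
\end{definition}

Maximality includes uniqueness. By (\ref{green}), a strong solution satisfies the projected It\^o form of (\ref{NS}) in $L^2_\sigma$, which is the notion used in \cite{G}.

\begin{theorem}\label{main}
The SALT Euler Equation has a maximal classical solution $(u,\tau)$, and $\tau=\infty$ if $d=2$. For every $\nu>0$, the problem (\ref{NS}), (\ref{BC}) has a maximal strong solution $(u^\nu,\tau^\nu)$. These can be chosen so that the following holds almost surely.

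For all $T<\tau$ and $\delta\in(0,\gamma)$ there are positive random constants $C,c,\eps_0$ such that, whenever $0<t\le T$ and $0<\nu t<\eps_0^2$, we have $t<\tau^\nu$ and, for all $x\in\bar\OO$,
\begin{align}
|u^\nu_t(x)-u_t(x)|&\le C\sqrt{\nu t},\label{est0}\\
|\nabla u^\nu_t(x)-\nabla u_t(x)|&\le C\Big(e^{-c\,y(x)^2/(\nu t)}+(\nu t)^{\delta/2}\Big).\label{est1}
\end{align}
\end{theorem}

In particular $u^\nu$ is Lipschitz uniformly in small $\nu$ on $[0,T]$, and $u^\nu\to u$ in $C([0,T];W^{1,q})$ for every $q<\infty$.

\begin{corollary}\label{cor}
Almost surely $\liminf_{\nu\to0}\tau^\nu\ge\tau$, and
\[
\tau=\sup\Big\{T:\ \tau^\nu>T\text{ for all small }\nu,\ \ \limsup_{\nu\to0}\int_0^T\norm{\nabla u^\nu_t}_\infty dt<\infty\Big\}.
\]
\end{corollary}

\begin{theorem}\label{expansion}
Let $X$ be the Lagrangian flow of the Euler solution, $dX_t=u_t(X_t)dt+\sum_i\xi_i(X_t)\circ dW^i_t$. There is a profile $\mathfrak b(t,x,Z)$ independent of $\nu$, given by (\ref{exact}) below, such that in the setting of Theorem \ref{main},
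\[
\sup_{x\in\bar\OO}\Big|(u^\nu_t-u_t)(X_t(x))-\sqrt\nu\,\mathfrak b\Big(t,x,\frac{y(x)}{\sqrt\nu}\Big)\Big|\le C(\nu t)^{(1+\delta)/2}.
\]
\end{theorem}

\section{Pathwise Solutions}\label{sec:path}

\subsection{Moving Frames}

Let $\XX_T=C([0,T];L^2_\sigma)\cap L^\infty(0,T;V)$. Consider a path $\Phi$ of volume preserving diffeomorphisms with $\Phi_0=\mathrm{id}$, and functionals $f_t$. We write $D^\Phi w=f$ if
\[
\inner{w_t}{\Phi_{t*}\psi}=\inner{w_0}{\psi}+\int_0^tf_s(\Phi_{s*}\psi)\,ds\qquad\text{for all }t\text{ and all }\psi\in C^\infty_\sigma .
\]

\begin{lemma}\label{equiv}
An adapted process with paths in $C([0,\tau);V)$ satisfies (\ref{weak}) if and only if, almost surely,
\begin{equation}\label{path}
D^\phi u+J(u,u)+\nu Au=0 .
\end{equation}
\end{lemma}

\begin{proof}
We localise by stopping times and use the It\^o product rule in the duality between $W^{4,2}_\sigma$ and its dual. Assume (\ref{weak}), and pair $u_t$ with $\psi_t=\phi_{t*}\psi$ using (\ref{ito1}). The two stochastic integrals cancel. The two It\^o correctors add up to $\sum_i\inner{u_t}{(B_i^*)^2\psi_t}dt$, and the covariation is the negative of this. What remains is (\ref{path}), first for a countable dense set of $\psi$ and then for all $\psi$.

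Conversely, (\ref{path}) says that $\inner{u_t}{\phi_{t*}\,\cdot\,}$ is absolutely continuous in the dual space. Pairing it with $\phi^{-1}_{t*}\psi$ and using (\ref{ito2}) gives (\ref{weak}).
\end{proof}

Until Subsection \ref{sub:end} we fix a sample for which (\ref{holder}) holds and $u_0\in C^{1+\gamma}_\sigma$. All arguments are then deterministic. Given $U\in C([0,T];L^2_\sigma)$ bounded in $C^{1+\gamma}$, let $Y$ be the flow of the field $\phi^{-1}_{t*}U_t$, and put $\Phi^U_t=\phi_t\circ Y_t$. This is the flow of $U\,dt+\sum_i\xi_i\circ dW^i$.

\begin{lemma}\label{frame}
Let $w\in\XX_T$. Assume either that $f\in L^\infty(0,T;L^2)$, or that $f\in L^\infty(0,T;V^*)$ and $U$ is bounded in $C^3$. Then $D^\phi w=f$ if and only if $D^{\Phi^U}w=f+J(U,w)$.
\end{lemma}

\begin{proof}
For $\Psi\in V$, integration by parts gives $\inner{w}{\Psi\cdot\nabla U-U\cdot\nabla\Psi}=\inner{J(U,w)}{\Psi}$.

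Suppose that $D^\phi w=f$ and that $U$ is bounded in $C^3$. Then $\inner{w_t}{\phi_{t*}\,\cdot\,}$ is Lipschitz in time in $V^*$, and we may test it with $Y_{t*}\psi$, which is Lipschitz in time in $V$. With $\Psi=\Phi^U_{t*}\psi$ we have $\phi_{t*}\partial_tY_{t*}\psi=\Psi\cdot\nabla U-U\cdot\nabla\Psi$, and the claim follows. If $f\in L^\infty(0,T;L^2)$ and $U$ is less regular, apply this to $\PP\mathcal S_\rho U$ and let $\rho\to0$. The flows converge in $C^1$, so the identity passes to the limit.

For the converse, test with $Y^{-1}_{t*}\psi$. This is Lipschitz in time in $L^2_\sigma$, and in $V$ when $U$ is bounded in $C^3$. With $\Psi=\phi_{t*}\psi$ it satisfies $\Phi^U_{t*}\partial_tY^{-1}_{t*}\psi=U\cdot\nabla\Psi-\Psi\cdot\nabla U$.
\end{proof}

\subsection{The Euler Equation}

\begin{proposition}\label{euler}
For $\nu=0$, equation (\ref{path}) has a unique maximal solution $u\in C([0,\tau);C^1_\sigma)\cap L^\infty_{\mathrm{loc}}([0,\tau);C^{1+\gamma})$ with datum $u_0$. If $\tau<\infty$ then $\int_0^\tau\norm{\nabla u_t}_\infty dt=\infty$. If $d=2$ then $\tau=\infty$.
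\end{proposition}

\begin{proof}
Constants may depend on the norms (\ref{holder}) over a bounded time interval. Given $U$ as above, put $\Phi=\Phi^U$ and $w_t=\PP(\Phi_t^{-1})^*u_0$, so that $D^\Phi w=0$. With $I(t)=\int_0^t\norm{U_s}_{C^1}ds$, Gr\"onwall's Inequality gives
\[
\norm{\Phi_t^{\pm1}}_{C^1}\le Ce^{CI(t)},\qquad \norm{\Phi_t^{\pm1}}_{C^{1+\gamma}}\le Ce^{CI(t)}\Big(1+\int_0^t\norm{U_s}_{C^{1+\gamma}}ds\Big).
\]
By (\ref{natural}) and Lemma \ref{divcurl},
\begin{equation}\label{weber}
\norm{w_t}_{C^{1+\gamma}}\le Ce^{CI(t)}\Big(1+\int_0^t\norm{U_s}_{C^{1+\gamma}}ds\Big)\norm{u_0}_{C^{1+\gamma}}.
\end{equation}
So for short times the map $U\mapsto w$ preserves a large ball of $L^\infty(0,T;C^{1+\gamma})$ in $C([0,T];L^2_\sigma)$. This ball is closed in the latter space.

Lemma \ref{frame} gives $D^\phi w+J(U,w)=0$, and shows that the solutions of (\ref{path}) are exactly the fixed points. For a second pair $(\tilde U,\tilde w)$ it gives $D^\Phi(w-\tilde w)=-J(U-\tilde U,\tilde w)$. Hence $\norm{w_t-\tilde w_t}_2\le C\int_0^t\norm{U_s-\tilde U_s}_2ds$. This proves local existence and uniqueness. Continuity in $C^1$ follows by interpolation.

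We can restart at any time $t_0$ with the flow $\phi_t\circ\phi_{t_0}^{-1}$. By (\ref{weber}) and Gr\"onwall's Inequality, $\norm{u_t}_{C^{1+\gamma}}$ is bounded as long as $I(t)$ is. Since $u_t$ has mean zero, $\norm{u_t}_{C^1}\le C\norm{\nabla u_t}_\infty$, and the blow-up criterion follows.

If $d=2$, then (\ref{natural}) reads $\curl u_t=\curl u_0\circ\Phi_t^{-1}$. Thus $\norm{\curl u_t}_\infty$ is constant, and (\ref{path}) gives $\norm{u_t}_2\le C+C\int_0^t\norm{u_s}_2ds$. Lemma \ref{divcurl} then yields first $\norm{u_t}_{C^{1+\gamma}}\le Ce^{CI(t)}$ and next $I'\le C(1+I)$. So $I$ cannot blow up.
\end{proof}

\subsection{The Stokes Equation in a Moving Frame}

Let $0<\eps\le N$. Let $(\Phi_t)_{t\in[0,1]}$ be smooth volume preserving diffeomorphisms with $\Phi_0=\mathrm{id}$, and write $\Phi_{s,t}=\Phi_s\circ\Phi_t^{-1}$. We call $\Phi$ \emph{admissible} if, for all $s,t\in[0,1]$,
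\begin{equation}\label{adm}
\norm{\Phi_{s,t}-\mathrm{id}}_{C^1}+\eps\norm{\nabla^2\Phi_{s,t}}_\infty\le N|t-s|^{1/3}.
\end{equation}
The operators $\Phi_{s,t*}$, $\Phi^*_{s,t}$ and $\PP$ are then bounded for $\norm\cdot_p$ and $\norm\cdot_{p,\eps}$. In this subsection constants depend on $N$ and $p$, and depend on $\eps$ only where indicated. The failure of $A$ to commute with the frame is measured by
\[
K_{s,t}r(\chi)=\eps^2\big[\fa(\PP\Phi_{s,t}^*r,\chi)-\fa(r,\Phi_{s,t*}\chi)\big].
\]
We shall use twice the following change of variables. If $F=\nabla\Theta$ and $G=F^TF$, then by (\ref{natural}),
\begin{equation}\label{cov}
\int_\OO(\curl r)_{jk}\partial_j(\Theta_*\chi)^k=\int_\OO(G^{-1}\curl\Theta^*r)_{jk}\partial_j\chi^k+\int_\OO(\curl r\circ\Theta)_{jk}F^{-1}_{lj}\,\partial_lF_{kq}\,\chi^q .
\end{equation}

\begin{lemma}\label{comm}
For $r\in W^{1,p}_\sigma$, the functional $K_{s,t}r$ has order $1$ and size $C|t-s|^{1/3}\norm r_{p,\eps}$ in $L^p$. For $r\in W^{2,2}_\sigma$, it has order $\frac12$ and size $C_\eps|t-s|^{1/3}\norm r_{W^{2,2}}$ in $L^2$.
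\end{lemma}

\begin{proof}
Put $\Theta=\Phi_{s,t}$, $z=\PP\Theta^*r$ and $\varrho=|t-s|^{1/3}$. By (\ref{cov}) and (\ref{adm}),
\[
\eps^{-2}K_{s,t}r(\chi)=\int_\OO\big((I-G^{-1})\curl z\big)_{jk}\partial_j\chi^k+\int_\OO g\cdot\chi+\int_{\bO}\ell\cdot\chi .
\]
Here $|I-G^{-1}|\le C\varrho$ and $|g|\le C\varrho\,\eps^{-1}|\nabla r\circ\Theta|$. The boundary term is $\ell=Mz-\mathsf j_\Theta F^T(Mr)\circ\Theta$, where $\mathsf j_\Theta=1+O(\varrho)$ is the surface Jacobian.

The field $F^{-1}(r\circ\Theta)=\Theta^{-1}_*r$ belongs to $L^p_\sigma$, so
\[
\norm{z-F^{-1}(r\circ\Theta)}_{p,\eps}=\norm{\PP\big((F^T-F^{-1})(r\circ\Theta)\big)}_{p,\eps}\le C\varrho\norm r_{p,\eps}.
\]
Since $M$ is Lipschitz, (\ref{trace}) gives $\norm\ell_{L^p(\bO)}\le C\varrho\,\eps^{-1/p}\norm r_{p,\eps}$. The first claim follows from H\"older's Inequality and (\ref{trace}).

For the second claim, integrate the first integral by parts. This bounds $|K_{s,t}r(\chi)|$ by $C_\eps\varrho\norm r_{W^{2,2}}(\norm\chi_2+\norm\chi_{L^2(\bO)})$, and (\ref{trace}) concludes.
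\end{proof}

\begin{proposition}\label{linear}
Let $\Phi$ be admissible, $2\le p<\infty$ and $0\le\theta<1$. Let $f_t$ be measurable in $t$, of order $\theta$ and size $\mathsf f(t)$ in $L^p$, with $\mathsf f$ bounded. Every solution $r\in\XX_1$ of $D^\Phi r+\eps^2Ar=f$ satisfies
\begin{equation}\label{duhamel}
r_t=E_t\PP\Phi_{0,t}^*r_0+\int_0^tE_{t-s}\Phi_{s,t}^*f_s\,ds+(\mathcal Kr)_t,\qquad(\mathcal Kr)_t:=\int_0^tE_{t-s}K_{s,t}r_s\,ds .
\end{equation}
There is exactly one such solution with $r_0=0$, and it obeys
\begin{equation}\label{linest}
\norm{r_t}_{p,\eps}\le C\int_0^t(t-s)^{-(1+\theta)/2}\,\mathsf f(s)\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$ and put $z_s=\PP\Phi_{s,t}^*r_s$. The map $r_s\mapsto z_s$ is an isomorphism of $L^2_\sigma$ and of $V$, with inverse $\PP\Phi_{t,s}^*$. The equation is equivalent to
\begin{equation}\label{frozen}
\partial_sz_s+\eps^2Az_s=\Phi_{s,t}^*f_s+K_{s,t}r_s\qquad\text{in }V^*.
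\end{equation}
Since $z_t=r_t$, variation of constants on $[0,t]$ gives (\ref{duhamel}). This holds for any solution in $C([0,1];L^2_\sigma)\cap L^2(0,1;V)$.

By Lemma \ref{comm} with $p=2$, the last term of (\ref{frozen}) is a small perturbation of the form $\eps^2\fa$ when $|s-t|$ is less than a fixed constant. Lions' theorem for measurable coercive forms \cite[Chapter 3]{LM} therefore solves (\ref{frozen}) on intervals of fixed length, from any datum in $L^2_\sigma$. Concatenating these, we obtain a solution in $C([0,1];L^2_\sigma)\cap L^2(0,1;V)$ with $r_0=0$.

By Lemma \ref{comm} and (\ref{dual}), for $q=2$ and for $q=p$,
\[
\norm{E_{t-s}K_{s,t}r}_{q,\eps}\le C(t-s)^{-2/3}\norm r_{q,\eps}.
\]
The iterates of this kernel sum to at most $C(t-s)^{-2/3}$. Taking $q=2$, we see that (\ref{duhamel}) has only one solution in $L^2(0,1;V)$, namely its Neumann series. Taking $q=p$ and estimating that series with (\ref{dual}) gives (\ref{linest}).
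\end{proof}

Both equations can be put on the unit time interval. Given $\lambda>0$, replace $t$ by $\lambda t$ in $\phi$ and in the solution, and put $\eps=\sqrt{\nu\lambda}$. Then (\ref{path}) on $[0,\lambda]$ becomes
\begin{equation}\label{scaled}
D^\phi v+\lambda J(v,v)+\eps^2Av=0\qquad\text{on }[0,1].
\end{equation}

\begin{corollary}\label{unique}
For $\nu>0$, solutions of (\ref{path}) in $\XX_T$ are determined by their datum.
\end{corollary}

\begin{proof}
Take $\lambda=T$. The frame $\phi$ is admissible for large $N$. The difference $r$ of two solutions $v,\tilde v$ of (\ref{scaled}) solves the linear equation with $f=-\lambda[J(r,v)+J(\tilde v,r)]$. Since $W^{1,2}\subset L^6$, we have $\norm{f_t}_{3/2}\le C_\eps\norm{r_t}_{2,\eps}$. Also $\norm\chi_3\le C\norm\chi_2^{1/2}\norm\chi_{W^{1,2}}^{1/2}$. So $f_t$ has order $\frac12$ and size $C_\eps\norm{r_t}_{2,\eps}$ in $L^2$, and iterating (\ref{linest}) gives $r=0$.
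\end{proof}

\section{The Zero Viscosity Limit}\label{sec:limit}

Fix $T<\tau$ and $0<\delta<\gamma'<\gamma$. Put $\mu=\min(\gamma,\frac14)$ and choose $p\ge12$ so large that
\begin{equation}\label{p}
\frac{3d}{\mu p}\le\gamma'-\delta .
\end{equation}
We study (\ref{scaled}) for $\lambda\in(0,T]$ and $\eps\in(0,1]$, and set $\eta=\eps^{\gamma'}\ge\eps$. Until Subsection \ref{sub:end}, $u$ and $\phi$ are rescaled in time, so that $D^\phi u+\lambda J(u,u)=0$ on $[0,1]$. Constants may depend on the sample and on the quantities just fixed. They do not depend on $\lambda$, $\eps$ or $t\in[0,1]$.

\subsection{The Mollified Frame}

Call a function $f$ \emph{slow} if $|f|\le C$ and $\eps|\nabla f|+\eps^2|\nabla^2f|\le C\eta$. Let $U=\PP\mathcal S_\eps u$. The standard bounds for mollifiers, with the boundedness of $\PP$ on $C^{k+\gamma-\gamma'}$ for $0\le k\le3$, give
\begin{equation}\label{moll}
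\norm{U-u}_\infty\le C\eps\eta,\qquad\norm{\nabla(U-u)}_\infty\le C\eta,\qquad\norm U_{C^{1+\gamma}}\le C,\qquad\nabla U\text{ is slow}.
\end{equation}
From now on $\Phi=\Phi^{\lambda U}=\phi\circ Y$.

The field $\lambda\phi^{-1}_{t*}U_t$ generating $Y$ has slow gradient. Differentiate the flow equation up to three times in space and apply Gr\"onwall's Inequality. We find that $\nabla Y^{\pm1}$ is slow, and that $Y_s\circ Y_t^{-1}$ satisfies (\ref{adm}) with $C|t-s|$ on the right. Now
\[
\Phi_{s,t}=(\phi_s\circ\phi_t^{-1})\circ\big(\phi_t\circ Y_s\circ Y_t^{-1}\circ\phi_t^{-1}\big).
\]
By (\ref{holder}), $\Phi$ is admissible with $N$ independent of $\lambda$ and $\eps$, and $\nabla\Phi^{\pm1}$ is slow. Moreover $y\circ\Phi_t$ is comparable to $y$, because $\Phi_t$ is bi-Lipschitz and preserves $\bO$. By Lemma \ref{frame}, the Euler Equation and (\ref{scaled}) become
\begin{equation}\label{framed}
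D^\Phi u+\lambda J(u-U,u)=0,\qquad D^\Phi v+\lambda J(v-U,v)+\eps^2Av=0 .
\end{equation}

\subsection{The Boundary Layer}

In a collar of $\bO$, let $x'$ be the boundary point nearest to $x$. Put $\ee=\nabla y=-\nn(x')$ and $\Pi=I-\ee\otimes\ee$, and write $dx=\mathsf j\,dS(x')\,dy$. Let $\zeta(y)$ be a smooth cut-off supported in the collar and equal to $1$ near $\bO$.

Put $F=\nabla\Phi_t$, $G=F^TF$ and $\Xi=\curl\Phi_t^*U_t$. On $\bO$ define
\begin{equation}\label{coef}
a=\ee\cdot G^{-1}\ee,\qquad Q=(\Pi G\Pi)^{-1},\qquad\Lambda=\lambda\Pi\,\Xi^TQ,\qquad h=\mathsf j_\Phi\,\Pi F^T(\NN U)\circ\Phi .
\end{equation}
The inverse defining $Q$ is taken on the tangent space, and $\mathsf j_\Phi=\sqrt a$ is the surface Jacobian. All these functions are slow, and $a\ge1/C$. For tangent $\psi$,
\begin{equation}\label{h}
\int_{\bO}\NN U\cdot\Phi_{t*}\psi=\int_{\bO}h\cdot\psi .
\end{equation}

For each $x'$, the profile is the tangent vector $\beta(t,x',Z)$, $Z\ge0$, which solves
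\[
\partial_t\beta+\Lambda\beta=a\beta_{ZZ},\qquad a\beta_Z|_{Z=0}=h,\qquad\beta|_{t=0}=0 .
\]
Explicitly, let $\partial_t\Sigma(t,s)=-\Lambda(t)\Sigma(t,s)$ with $\Sigma(s,s)=I$. Then
\begin{equation}\label{beta}
\beta(t,x',Z)=-\int_0^t\Sigma(t,s)h(s)\,H\Big(\int_s^ta,\,Z\Big)ds,\qquad H(\vartheta,Z)=\frac{e^{-Z^2/4\vartheta}}{\sqrt{\pi\vartheta}} .
\end{equation}
We use the equation only in its weak form, which follows by differentiating (\ref{beta}). For $\varphi\in W^{1,2}(0,\infty)$,
\begin{equation}\label{betaweak}
\frac d{dt}\int_0^\infty\beta\cdot\varphi\,dZ=-\int_0^\infty\big(a\beta_Z\cdot\varphi_Z+\Lambda\beta\cdot\varphi\big)dZ-h\cdot\varphi(0).
\end{equation}

Write $\mathsf g=e^{-cZ^2}$, where $c>0$ may decrease from line to line. We claim that
\begin{equation}\label{betaest}
|\beta|+|\beta_Z|+Z|\beta_{ZZ}|\le C\mathsf g,\qquad\eps^k\big(|\nabla_{x'}^k\beta|+|\nabla_{x'}^k\beta_Z|\big)\le C\eta\,\mathsf g\quad(k=1,2).
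\end{equation}
Indeed $\vartheta=\int_s^ta$ is comparable to $t-s$. Each of $|H|$, $|H_Z|$ and $Z|H_{ZZ}|$ is at most
\[
C\big(\vartheta^{-1/2}+Z\vartheta^{-3/2}\big)e^{-Z^2/8\vartheta},
\]
whose integral over a bounded range of $\vartheta$ is at most $C\mathsf g$. The same bound holds after applying $\vartheta\partial_\vartheta$ once or twice to $H$ or $H_Z$. Finally, $\Sigma$ and $h$ are slow, and $\eps^k|\nabla_{x'}^k\vartheta|\le C\eta\vartheta$. This proves (\ref{betaest}) without any time regularity of the coefficients.

We now set $Z=y/\eps$ and define
\[
m=\eps\zeta\beta,\qquad b_t=\PP(\Phi_t^{-1})^*m_t,\qquad\bar b_t=\Phi_{t*}(\eps\zeta Q\beta).
\]
The corrector is $b$. It satisfies $b_0=0$, $\inner{b_t}{\Phi_{t*}\psi}=\inner{m_t}{\psi}$ and $\curl\Phi^*b=\curl m$. The field $\bar b$ is an explicit approximation of $b$.

Write $f=O_0(\varrho)$ if $|f|\le C\varrho\,\mathsf g$, and $f=O_1(\varrho)$ if $|f|+\eps|\nabla f|\le C\varrho\,\mathsf g$. With $(f\wedge g)_{jk}=f_jg_k-f_kg_j$, the bounds (\ref{betaest}) give
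\begin{equation}\label{curlm}
\curl m=\zeta\,\ee\wedge\beta_Z+O_1(\eta),\qquad\bar b=O_1(\eps),\qquad\dv\bar b=O_0(\eta).
\end{equation}
For the last of these, note that $\Phi_*$ commutes with the divergence and that $\ee\cdot Q\beta_Z=0$.

Two further observations will be used repeatedly. First, a slow function $f$ satisfies $|f(x)-f(x')|\le C\eta Z$. Together with the bound on $Z\beta_{ZZ}$, this gives
\begin{equation}\label{freeze}
(f(x)-f(x'))\,\zeta\beta=O_1(\eta),\qquad(f(x)-f(x'))\,\zeta\beta_Z=O_1(\eta).
\end{equation}
Second, normal layer fields are nearly gradients. Let $k(x',Z)$ be a scalar with $|k|\le C\mathsf g$ and $\eps|\nabla_{x'}k|+\eps^2|\nabla^2_{x'}k|\le C\eta\,\mathsf g$. Then
\begin{equation}\label{normal}
\eps\zeta k\,\ee=\nabla\Big(-\eps^2\zeta\int_Z^\infty k\Big)+O_1(\eps\eta),
\end{equation}
and the same holds with $\zeta^2$ in place of $\zeta$.

\begin{lemma}\label{bbar}
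We have $\norm{b-\bar b}_{p,\eps}\le C\eps\eta$, $\norm b_\infty\le C\eps$ and $\norm{\curl b}_\infty\le C$.
\end{lemma}

\begin{proof}
By the definition of $Q$, the vector $G(x')Q\beta-\beta$ is normal. So (\ref{freeze}) and (\ref{normal}) show that $\Phi^*\bar b=\eps\zeta GQ\beta$ equals $m$ plus a gradient plus $O_1(\eps\eta)$. Hence $\norm{b-\PP\bar b}_{p,\eps}\le C\eps\eta$.

The field $\bar b$ is tangent to $\bO$. Thus $\bar b-\PP\bar b=\nabla q$, where $\Delta q=\dv\bar b$ and $\partial_\nn q=0$. By (\ref{curlm}), $\norm{\nabla^2q}_p\le C\eta$. For $\varphi\in W^{1,p'}$ of mean zero, the trace inequality on the level sets of $y$ gives
\[
|\inner{\nabla q}{\nabla\varphi}|=\Big|\int_\OO\varphi\dv\bar b\Big|\le C\eta\int_\OO\mathsf g\,|\varphi|\le C\eps\eta\norm{\nabla\varphi}_{p'}.
\]
By duality and the boundedness of $\PP$ on $L^{p'}$, we get $\norm{\nabla q}_p\le C\eps\eta$. This proves the first bound. The second follows from it by (\ref{trace}), (\ref{p}) and (\ref{curlm}). The third follows from (\ref{natural}) and (\ref{curlm}).
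\end{proof}

By (\ref{framed}), the error made by $u+b$ in the viscous equation is
\[
\mathcal R=D^\Phi b+\eps^2A(u+b)+\lambda\big[J(b,u)+J(u-U,b)+J(b,b)\big].
\]

\begin{proposition}\label{residual}
The functional $\mathcal R_t$ has order $1/p'$ and size $C\eps\eta$ in $L^p$.
\end{proposition}

\begin{proof}
We test with $\Psi=\Phi_{t*}\psi$, $\psi\in C^\infty_\sigma$. The norms of $\Psi$ and $\psi$ are comparable. We write $\approx$ for equality up to a term bounded by $C\eps\eta\norm\psi_{p'}^{1/p}\norm\psi_{p',\eps}^{1/p'}$. By (\ref{trace}),
\[
\eps\eta\norm\psi_{p'}+\eps^2\eta\norm\psi_{L^1(\bO)}\approx0 .
\]
Integrating by parts, it follows that
\begin{equation}\label{negl}
\eps^2\int_\OO\mathsf H:\nabla\psi\approx0\qquad\text{whenever }\mathsf H=O_1(\eta).
\end{equation}

\emph{Step 1: the time derivative.} Apply (\ref{betaweak}) with $\varphi(Z)=(\zeta\mathsf j\psi)(x',\eps Z)$ and integrate over $\bO$. The term in which the derivative falls on $\zeta\mathsf j$ is at most $C\eps^2\norm\psi_1$. With $\partial_\ee=\ee\cdot\nabla$, we obtain
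\begin{equation}\label{s1}
D^\Phi b(\Psi)=\frac d{dt}\inner m\psi\approx-\eps^2\int_\OO\zeta a\beta_Z\cdot\partial_\ee\psi-\eps\int_\OO\zeta\Lambda\beta\cdot\psi-\eps^2\int_{\bO}h\cdot\psi .
\end{equation}

\emph{Step 2: the viscous term of the layer.} The boundary part of $\eps^2\fa(b,\Psi)$ is at most $C\eps^3\norm\psi_{L^1(\bO)}$. For the interior part use (\ref{cov}). After multiplication by $\eps^2$, its last term is at most $C\eps\eta\norm\psi_1$, because $F$ is slow. Then (\ref{curlm}), (\ref{freeze}) and (\ref{negl}) give
\[
\eps^2\fa(b,\Psi)\approx\eps^2\int_\OO\zeta\Big[\beta_Z\cdot(G^{-1}\ee\cdot\nabla)\psi-\ee\cdot(G^{-1}\beta_Z\cdot\nabla)\psi\Big],
\]
where $G$ is evaluated at $x'$.

Split $\nabla=\ee\,\partial_\ee+\nabla'$, where $\nabla'=\Pi\nabla$. Incompressibility of $\psi$ reads $\ee\cdot\partial_\ee\psi=-\nabla'\cdot\psi$. The bracket therefore equals $a\beta_Z\cdot\partial_\ee\psi+\mathsf H':\nabla'\psi$, with $\mathsf H'$ bilinear in $G^{-1}(x')$ and $\beta_Z$. The components of $\nabla'$ are tangent to $\bO$ and annihilate $y$. Integrating them by parts creates no boundary term, and $|\mathsf H'|+|\nabla'\mathsf H'|\le C\eta/\eps$ by (\ref{betaest}). Hence
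\begin{equation}\label{s2}
\eps^2\fa(b,\Psi)\approx\eps^2\int_\OO\zeta a\beta_Z\cdot\partial_\ee\psi .
\end{equation}

\emph{Step 3: the viscous term of the Euler flow.} By (\ref{green}), (\ref{h}) and $\eps^2|\Delta U|\le C\eps\eta$,
\begin{equation}\label{s3}
\eps^2\fa(U,\Psi)\approx\eps^2\int_{\bO}h\cdot\psi .
\end{equation}
We next show that $\eps^2\fa(u-U,\Psi)\approx0$. The boundary part is covered by (\ref{moll}). For the interior part let $R=\curl(u-U)$, so that $\norm R_\infty\le C\eta$ and $\norm R_{C^{\gamma'}}\le C$. For $\rho\le\eps$, split $R=(R-\mathcal S_\rho R)+\mathcal S_\rho R$ and integrate by parts in the second piece:
\[
\eps^2\Big|\int_\OO R_{jk}\partial_j\Psi^k\Big|\le C\eps^2\Big(\rho^{\gamma'}\norm{\nabla\Psi}_{p'}+\rho^{\gamma'-1}\norm\Psi_{p'}+\eta\norm\Psi_{L^1(\bO)}\Big).
\]
Choose $\rho=\eps\varkappa$ with $\varkappa=\norm\Psi_{p'}/\norm\Psi_{p',\eps}\le1$. The first two terms are then at most $C\eps\eta\,\varkappa^{\gamma'}\norm\Psi_{p',\eps}$. This is of the required size, since $1/p\le\gamma'$.

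\emph{Step 4: the nonlinear terms.} We have $\norm{J(u-U,b)}_\infty\le C\eps\eta$. In the other two terms, Lemma \ref{bbar} and (\ref{moll}) allow us to replace the first argument $b$ by $\bar b$, and $u$ by $U$, with an error $C\eps\eta$ in $L^p$. By (\ref{natural}) and (\ref{freeze}),
\begin{equation}\label{s4}
\lambda\inner{J(b,u)}{\Psi}\approx\lambda\eps\int_\OO\zeta\,\Xi(x')^TQ\beta\cdot\psi\approx\eps\int_\OO\zeta\Lambda\beta\cdot\psi .
\end{equation}
In the last step the normal component was removed by (\ref{normal}), as $\psi$ is orthogonal to gradients. Finally, $Q\beta\cdot\ee=0$, so (\ref{natural}), (\ref{curlm}) and (\ref{normal}) give
\[
\inner{J(b,b)}{\Psi}\approx-\eps\int_\OO\zeta^2(Q\beta\cdot\beta_Z)\,\ee\cdot\psi\approx0 .
\]
The right hand sides of (\ref{s1}), (\ref{s2}), (\ref{s3}) and (\ref{s4}) add up to zero. Thus $\mathcal R(\Psi)\approx0$.
\end{proof}

\subsection{Uniform Estimates}

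\begin{proposition}\label{core}
There is $\eps_0\in(0,1]$ such that, for all $\eps\le\eps_0$ and $\lambda\le T$, equation (\ref{scaled}) has a solution $v\in\XX_1$ with $v_0=u_0$. At time $1$ it satisfies
\begin{equation}\label{coreest}
\norm{v_1-u_1-\bar b_1}_\infty\le C\eps^{1+\delta},\qquad|\nabla(v_1-u_1)|\le C(\mathsf g+\eps^\delta),\qquad\norm{v_1}_{C^{5/4}}\le C\eps^{-3/2}.
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{framed}), $v=u+b+r$ is a solution if $r_0=0$ and
\begin{equation}\label{rem}
D^\Phi r+\eps^2Ar=-\mathcal R-\lambda\big[J(r,u+b)+J(u-U+b,r)\big]-\lambda J(r,r).
\end{equation}
We have $\norm{\curl(u+b)}_\infty\le C$ and $\norm{u-U+b}_\infty\le C\eps$. Together with (\ref{trace}), this gives
\[
\norm{J(r,u+b)+J(u-U+b,r)}_p\le C\norm r_{p,\eps},\qquad\norm{J(r,\tilde r)}_p\le C\eps^{-1-d/p}\norm r_{p,\eps}\norm{\tilde r}_{p,\eps}.
\]
Equip $L^\infty(0,1;W^{1,p}_\sigma)$ with the norm $\sup_te^{-Lt}\norm{r_t}_{p,\eps}$. Consider the map which inserts $r$ on the right of (\ref{rem}) and solves by Proposition \ref{linear}. We estimate its three parts by (\ref{linest}).
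\begin{itemize}
\item The part due to $\mathcal R$ has norm at most $C_1\eps\eta$, by Proposition \ref{residual}.
\item The linear part has norm at most $C\int_0^1s^{-1/2}e^{-Ls}ds$. We fix $L$ so that this is at most $\frac14$.
\item On the ball of radius $2C_1\eps\eta$, the quadratic part has Lipschitz constant at most $Ce^LC_1\eta\,\eps^{-d/p}$. By (\ref{p}) this is at most $\frac14$ for $\eps\le\eps_0$.
\end{itemize}
The map is therefore a contraction of that ball. Its fixed point gives a solution $v\in\XX_1$, and by Lemma \ref{bbar},
\begin{equation}\label{small}
\sup_{t\le1}\norm{v_t-u_t-\bar b_t}_{p,\eps}\le C\eps\eta .
\end{equation}
The first estimate in (\ref{coreest}) follows from (\ref{trace}) and (\ref{p}).

We prove the third estimate next. By (\ref{small}) and (\ref{curlm}), $v$ is bounded in $W^{1,12}$. Hence $f=-\lambda J(v-U,v)$ is bounded in $L^{12}$. The Gagliardo-Nirenberg Inequality $\norm g_{C^{5/4}}\le C\norm g_{12}^{1/4}\norm g_{W^{2,12}}^{3/4}$ and (\ref{semi}) give
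\[
\norm{E_sg}_{C^{5/4}}\le C(\eps^2s)^{-3/4}\norm g_{12}.
\]
Apply (\ref{duhamel}) to the equation for $v$ in (\ref{framed}). In the term $\mathcal Kv$ write $E_s=E_{s/2}E_{s/2}$, and use Lemma \ref{comm} and (\ref{dual}). We obtain
\[
\norm{v_1}_{C^{5/4}}\le C\eps^{-3/2}\Big(1+\int_0^1\big(s^{-3/4}+s^{\frac13-\frac12-\frac34}\big)ds\Big)\le C\eps^{-3/2}.
\]

The exponent $3/2$ does not depend on $p$, and this lets us upgrade (\ref{small}) to a pointwise bound. The function $g=\nabla(v_1-u_1)$ satisfies $\norm g_{C^\mu}\le C\eps^{-3/2}$. Compare $g(x)$ with its average over $B(x,\rho)\cap\OO$, where $\rho=\eps^{3/\mu}\le\eps$. On this set $|\nabla\bar b_1|\le C\mathsf g(x)$, while $\norm{g-\nabla\bar b_1}_p\le C\eta$. Therefore
\[
|g(x)|\le C\big(\rho^\mu\eps^{-3/2}+\mathsf g(x)+\rho^{-d/p}\eta\big)\le C\big(\mathsf g(x)+\eps^\delta\big),
\]
where the last step is (\ref{p}).
\end{proof}

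\subsection{Proof of the Main Results}\label{sub:end}

We return to the original time variable. Let $\lambda\le T$ and $\nu\lambda\le\eps_0^2$. Proposition \ref{core} gives a solution $u^\nu\in\XX_\lambda$ of (\ref{path}). By Corollary \ref{unique}, the solutions obtained for different $\lambda$ agree. We may thus apply (\ref{coreest}) with any $t\le\lambda$ in place of $\lambda$. This proves (\ref{est0}) and (\ref{est1}) on $(0,\lambda]$, and also
\begin{equation}\label{crude}
\norm{u^\nu_t}_{C^{5/4}}\le C(\nu t)^{-3/4}.
\end{equation}

\begin{lemma}\label{strong}
The solution $u^\nu$ belongs to $C([0,\lambda];V)\cap L^2(0,\lambda;\bar W^{2,2}_\alpha)$.
\end{lemma}

\begin{proof}
Continuity in $V$ at positive times follows from (\ref{crude}) and continuity in $L^2$. At time zero it follows from (\ref{est1}) and the continuity of $u$.

For the second property, constants may depend on $\nu$ and $\lambda$. Let $v$ be the rescaled solution and $f=-\lambda J(v,v)$. Write (\ref{duhamel}) for (\ref{scaled}), in the frame $\phi$, as $v=v^{(1)}+v^{(2)}+\mathcal Kv$. We work in $\mathscr D=L^2(0,1;\bar W^{2,2}_\alpha)$.

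Since $V$ is the form domain of $A$, the spectral theorem gives $E_tu_0\in\mathscr D$ and $\norm{E_tg}_{W^{2,2}}\le Ct^{-1/2}\norm g_V$. Also $\norm{\PP\phi_{0,t}^*u_0-u_0}_V\le Ct^{\gamma/3}$. Hence $v^{(1)}\in\mathscr D$.

Interpolating between $L^2$ and $W^{1,2}$ gives $\norm{E_t\PP g}_{W^{2,2}}\le Ct^{-39/40}\norm g_{W^{1/20,2}}$. Interpolating (\ref{crude}) with the Lipschitz bound gives $\norm{f_s}_{C^{1/12}}\le Cs^{-1/4}$. Since $C^{1/12}\subset W^{1/20,2}$, we get $\norm{v^{(2)}_t}_{W^{2,2}}\le Ct^{-1/4}$. Hence $v^{(2)}\in\mathscr D$.

Finally, the second part of Lemma \ref{comm}, with (\ref{dual}) and (\ref{semi}), gives
\[
\norm{E_{t-s}K_{s,t}r}_{W^{2,2}}\le C(t-s)^{\frac13-\frac14-1}\norm r_{W^{2,2}}.
\]
This kernel is integrable, so the Neumann series for $v$ converges in $\mathscr D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each sample, let $(u,\tau)$ be given by Proposition \ref{euler}. Let $\tau^\nu$ be the supremum of those $\lambda$ for which (\ref{path}) has a solution in the class of Lemma \ref{strong}, and let $u^\nu$ be that solution. We have shown that $\tau^\nu>0$ for every $\nu$. Applying the above with a slightly larger $T$ gives $t<\tau^\nu$ and the estimates in the stated range.

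It remains to check adaptedness. Fix $t$ and consider triples $(u_0,\phi|_{[0,t]},w)$ in the Polish space $V\times C([0,t];C^3)\times C([0,t];V)$. Those for which $\phi$ satisfies (\ref{holder}) and $w$ solves (\ref{path}) in the relevant class form a Borel set. By uniqueness, the projection forgetting $w$ is injective on this set. By the Lusin-Souslin theorem \cite[Theorem 15.1]{Kec}, its image is Borel and its inverse is Borel measurable.

So $\tau$ and $\tau^\nu$ are stopping times, and the solutions are adapted, for the usual augmentation of the filtration generated by $u_0$ and $(W^i)$. All martingales of this filtration are continuous, so its stopping times are predictable. Lemma \ref{equiv} shows that our processes satisfy (\ref{weak}). It also shows that any other solution satisfies (\ref{path}), and maximality follows from pathwise uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
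By Theorem \ref{main}, every $T<\tau$ belongs to the set in the statement. Suppose that some finite $T\ge\tau$ belongs to it. By (\ref{est1}), $\nabla u^\nu_t\to\nabla u_t$ pointwise in $\OO$ for each $t<\tau$. Fatou's Lemma gives $\int_0^\tau\norm{\nabla u_t}_\infty dt<\infty$, which contradicts Proposition \ref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Define $Q^0$ and $\beta^0$ by (\ref{coef}) and (\ref{beta}) in the original time variable, with $(X,u,1)$ in place of $(\Phi,U,\lambda)$. Here $X=\Phi^u$. Put
\begin{equation}\label{exact}
\mathfrak b(t,x,Z)=\zeta(y(x))\,\nabla X_t(x)\,Q^0(t,x')\,\beta^0(t,x',Z).
\end{equation}
Now rescale with $\lambda=t$. By (\ref{moll}) and Gr\"onwall's Inequality, $\norm{\Phi-X}_\infty\le C\eps\eta$. Since $\nabla u\in C^\gamma$, a second application gives $\norm{\nabla\Phi-\nabla X}_\infty\le C\eta$. The two sets of coefficients (\ref{coef}) thus differ by at most $C\eta$.

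Using the bounds on $H$ and $\vartheta\partial_\vartheta H$, and the identity $H(\vartheta/\lambda,Z)=\sqrt\lambda\,H(\vartheta,\sqrt\lambda Z)$, we obtain from (\ref{beta}) that
\[
\big|\bar b_1(\Phi_1(x))-\sqrt\nu\,\mathfrak b(\lambda,x,y(x)/\sqrt\nu)\big|\le C\eps\eta .
\]
As $v_1-u_1$ is uniformly Lipschitz, evaluating it at $\Phi_1(x)$ instead of at the exact flow costs at most $C\eps\eta$. The first estimate in (\ref{coreest}) completes the proof.
\end{proof}

\section{Conclusion}\label{sec:concl}

We finish with four questions about the scope of the results.

\begin{itemize}\item Are the estimates sharp?\end{itemize}

The rate in (\ref{est0}) is attained whenever $\NN u_0\ne0$. As $t\to0$, the coefficients of $\beta^0$ satisfy $a\to1$, $Q^0\to\Pi$ and $h\to\NN u_0$. So on $\bO$,
\[
\mathfrak b(t,x,0)=-2\sqrt{t/\pi}\,\NN u_0(x)+o(\sqrt t).
\]
Theorem \ref{expansion} then gives $\liminf_{\nu\to0}\nu^{-1/2}\norm{u^\nu_t-u_t}_\infty>0$ for all small $t>0$. Nor can the first term of (\ref{est1}) be dropped. We have $\NN u^\nu_t=0$ for $t>0$, which forces $\norm{u^\nu_t-u_t}_{C^1}\ge c\norm{\NN u_t}_{L^\infty(\bO)}$.

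\begin{itemize}\item What has happened to the condition $\alpha\ge\kappa$?\end{itemize}

In \cite{G} it makes $\fa$ an inner product, in which the noise is then estimated. Here the noise enters only through the commutator of Lemma \ref{comm}, which is controlled by the H\"older continuity of the flow in time. No sign is needed for this. The proofs in Sections \ref{sec:path} and \ref{sec:limit}, other than the passage to and from the It\^o equation, apply to any flow satisfying (\ref{holder}).

\begin{itemize}\item Can the datum be rougher?\end{itemize}

Not within the H\"older scale, if one asks for uniform Lipschitz bounds: on the whole space the Euler Equation is already ill-posed in $C^1$ \cite{BL}. Our theorem does not cover the two dimensional $W^{1,2}$ data of \cite{G}. For such data the deterministic Euler Equation in the plane is now known to have non-unique solutions \cite{Choi,Coi}.

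\begin{itemize}\item What remains open?\end{itemize}

The friction is fixed as $\nu\to0$. The Lipschitz norm of the layer grows with $\alpha$ and enters our constants exponentially, so we prove nothing about friction of order $1/\nu$ or about the no-slip condition. We also use the Lie structure of the noise. The purely transport noise $\PP(\xi_i\cdot\nabla u)\circ dW^i$ is not removed by a flow, and we do not treat it.

\section{Appendix}\label{sec:app}

\subsection{Useful Results}

\begin{lemma}\label{stokes}
For $1<p<\infty$, the operator $-A$ with domain $\bar W^{2,p}_\alpha$ generates an analytic semigroup on $L^p_\sigma$. On bounded time intervals,
\[
\norm{e^{-tA}g}_p+t\norm{e^{-tA}g}_{W^{2,p}}\le C\norm g_p .
\]
These semigroups agree for different $p$, and are self-adjoint for $p=2$.
\end{lemma}

\begin{proof}
Shibata and Shimada \cite{SS} prove the following. Let $\varsigma$ be large and lie in a sector $|\arg\varsigma|\le\theta_0<\pi$. Let $f\in L^p$, and let $h\in W^{1,p}$ be tangent to $\bO$. Then the problem
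\[
\varsigma v-\Delta v+\nabla q=f,\qquad v\in W^{2,p}_\sigma,\qquad[2(Dv)\nn]_{\mathrm{tan}}=h\ \text{ on }\bO
\]
has a unique solution $v$, and
\[
|\varsigma|\norm v_p+|\varsigma|^{1/2}\norm{\nabla v}_p+\norm v_{W^{2,p}}\le C\big(\norm f_p+|\varsigma|^{1/2}\norm h_p+\norm h_{W^{1,p}}\big).
\]
Extend $\alpha$ to $\bar\OO$ and take $h=-\alpha v$. In the norm on the left this is a perturbation of size $C|\varsigma|^{-1/2}$. A contraction argument therefore gives the same resolvent estimate for $A$. Agreement for different $p$ follows from uniqueness, and self-adjointness from the symmetry of $\fa$.
\end{proof}

\begin{lemma}\label{divcurl}
If $f\in L^2_\sigma$ and $\curl f\in C^\gamma$, then $\norm f_{C^{1+\gamma}}\le C(\norm{\curl f}_{C^\gamma}+\norm f_2)$. If $d=2$, then also
\[
\norm{\nabla f}_\infty\le C\big(1+\norm{\curl f}_\infty+\norm f_2\big)\log\big(2+\norm f_{C^{1+\gamma}}\big).
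\]
\end{lemma}

\begin{proof}
The first statement is the Schauder estimate for the div-curl system \cite[Chapter 7]{CDK}, the $L^2$ norm controlling the finite dimensional space of harmonic fields. For the second, use Yudovich's bound $\norm{\nabla f}_q\le Cq(\norm{\curl f}_\infty+\norm f_2)$ for $q\ge2$ \cite{Yud}. Insert it in
\[
\norm{\nabla f}_\infty\le C\big(\rho^\gamma\norm f_{C^{1+\gamma}}+\rho^{-2/q}\norm{\nabla f}_q\big),
\]
with $\rho^{-\gamma}=2+\norm f_{C^{1+\gamma}}$ and $q=2+\log(1/\rho)$.
\end{proof}

\end{document}
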